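\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\H{\mathcal H}
\def\G{\mathcal G}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\L{\mathcal L}
\def\d{\mathrm d}
\def\r{\mathrm r}
\def\ac{\mathrm{ac}}
\def\be{\mathbf e}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Assumption}[Theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{Strong wave operators for unitary operators\\
and for quantum walks with square-summable coins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that weak smoothness of the factors of the perturbation suffices for the
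existence of strong wave operators for unitary operators in two Hilbert spaces. This
removes the assumption on the sandwiched resolvent from a theorem of Tiedra de Aldecoa.
We then consider anisotropic quantum walks whose coin is an arbitrary square-summable
perturbation of its limits, and prove existence and completeness of modified wave
operators. The exponent $2$ is optimal. The modifier is the phase of an explicit
transmission amplitude, taken at distance $n^{-1/2}$ from the spectrum. The usual
Dollard modifier always suffices in Ces\`aro mean, and suffices without averaging
under a logarithmic condition which we show to be sharp.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

The iterates of two unitary operators $U_0$ and $U$, linked by an identification
operator $J$, can be compared in time or through their resolvents. This gives the
strong and the stationary wave operators, respectively. Following Yafaev's treatment
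of self-adjoint operators \cite{Y}, Tiedra de Aldecoa \cite{T} relates the two when
$JU_0-UJ=G^*G_0$. The stationary wave operators exist if $G$ is weakly $U$-smooth and
$G_0(1-zU_0^*)^{-1}$ has boundary values on a dense set of vectors
\cite[Thm.~3.3]{T}. The strong ones exist and agree with them if, moreover,
$G(1-zU^*)^{-1}G^*$ has weak boundary values \cite[Thm.~3.7]{T}. This is applied to
quantum walks on $\Z$ whose coin converges at the rate $|x|^{-1-\varepsilon}$
\cite[Thm.~5.3]{T}. Our purpose is to remove the additional assumption from the
abstract theorem, and to carry the theory of quantum walks to square-summable
perturbations.

The scattering results for such walks that we know of concern summable perturbations
\cite{Su,RST}, or perturbations which become summable after a gauge transformation
\cite{W2}. For slower decay, unmodified wave operators may fail to exist \cite{W1}.
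Modified plane waves for coins of bounded variation are constructed in \cite{MSW}. For
Schr\"odinger operators, Christ and Kiselev \cite{CK} obtained modified wave operators
for potentials in $L^p$ with $p<2$. The case $p=2$ is understood when the free motion
is a translation, as for massless Dirac operators and CMV matrices
\cite{D1,Be,BD}, \cite[Thm.~10.7.9]{Si}. With dispersion, there is a time-averaged
result under a logarithmic condition \cite{D3}. The closest work is that of Denisov and
Young \cite{DY}. They prove existence and completeness for Jacobi matrices in the
Szeg\H o class whose Verblunsky coefficients satisfy
$\log n\sum_{n\le s\le2n}|\gamma_s|^2\to0$. As reported in \cite{PB}, Denisov has also
shown that square summability alone does not ensure existence in that setting. We know
this last result only through \cite{PB}. Our counterexample below is a counterpart for
quantum walks, and we claim no priority for the phenomenon.

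The paper is organised as follows. In Section \ref{s2}, we show that the hypotheses of
\cite[Thm.~3.3]{T} already give strong wave operators (Theorem \ref{thm_abs}). In
Section \ref{s3}, we construct complete stationary wave operators for every walk with
square-summable coin perturbation (Theorem \ref{thm_stat}). In Section \ref{s4}, we
prove our main result, Theorem \ref{thm_main}: for all these walks, with no regularity
or logarithmic condition, the limits
$$
\slim_{n\to\pm\infty}U^{-n}JU_0^ne^{i\Xi_n}
$$
exist and are complete. The phase $\Xi_n$ is given by a finite product of transfer
matrices, see \eqref{modifier}. A weak limit theorem follows, and the result fails in
$\ell^p$ for $p>2$. In Section \ref{s5}, we determine when $\Xi_n$ can be replaced by
the first-order Dollard phase (Theorem \ref{thm_D}). In particular, we find a walk
whose stationary wave operators exist and are complete, but whose strong wave operator
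for positive times does not exist.

Several ingredients come from earlier work. Section \ref{s2} combines Kato smoothness
\cite{Ka} with a classical Whitney decomposition. Lemma \ref{lem_h} is a local sum rule
in the spirit of \cite{DK,Ki,D2}. Wave packets of width $\sqrt n$, and the form of the
logarithmic condition, appear in \cite{DY}. Logarithmic growth of the phase of a
transmission amplitude is also behind the counterexample of \cite{D4}. The main step
here is to use these packets as quasimodes of the perturbed operator. This reduces the
dynamics at time $n$ to the resolvent at distance $n^{-1/2}$ from the circle, so that no
pointwise asymptotics of generalised eigenfunctions is needed. Our results describe the
absolutely continuous subspace only; we do not exclude singular spectrum.

\section{Smooth operators and strong wave operators}\label{s2}

In this section, we prove the abstract existence theorem. Hilbert spaces are separable,
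inner products are linear in the first argument, and $\T:=\R/2\pi\Z$. Let
$U_0=\int_\T e^{-i\theta}E_0(\d\theta)$ and $U=\int_\T e^{-i\theta}E(\d\theta)$ be
unitary in $\H_0$ and $\H$. Let $J:\H_0\to\H$, $G_0:\H_0\to\G$ and $G:\H\to\G$ be
bounded, with $JU_0-UJ=G^*G_0$. The strong wave operators are
$$
W_\pm(U,U_0,J):=\slim_{n\to\pm\infty}U^{-n}JU_0^nP_\ac(U_0),
$$
with labels opposite to those of \cite{T}. The stationary wave operators
$w_\pm(U,U_0,J)$ are the weak limits of the Abel means of the same sequences
\cite[proof of Lemma~3.6(c)]{T}. By \cite[Lemma~2.1(a)]{T}, $G$ is weakly $U$-smooth if
and only if
\begin{equation}\label{weak}
\sup_{0<r<1}(1-r^2)\big\|G(1-re^{i\theta}U)^{-1}\big\|^2<\infty
\quad\hbox{for a.e. }\theta.
\end{equation}

\begin{Lemma}\label{lem_W}
Let $K\subset\T$ be closed and nonempty, with $\|GE(B)G^*\|\le\lambda|B|$ for all open
arcs $B$ centred on $K$. Let $F\in L^2(\T;\G)$ vanish outside $K$, and set
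$g_n:=\int e^{-in\theta}F(\theta)\,\d\theta$. Then $\sum_{n\ge0}U^{-n}G^*g_n$ and
$\sum_{n<0}U^{-n}G^*g_n$ converge in norm.
\end{Lemma}

\begin{proof}
Let $M<N$ tend together to $+\infty$ or to $-\infty$, and write
$$
Y:=\sum_{n=M}^{N-1}U^{-n}G^*g_n=\int_\T E(\d\theta)G^*p(\theta),
\qquad p(\theta):=\sum_{n=M}^{N-1}e^{in\theta}g_n.
$$
The hypothesis gives $\|GE(K\cap B)G^*\|\lesssim|B|$ for every arc $B$. Hence
$\|E(K)Y\|^2\lesssim\int\|p\|^2\to0$.

For $\theta\notin K$ we have $p=e^{iM\theta}u_M-e^{iN\theta}u_N$, where
$$
u_N(\theta):=\int_K\frac{e^{-iNt}F(t)}{1-e^{i(\theta-t)}}\,\d t.
$$
Outside $K$, the function $u_N$ is the boundary value both of
$\sum_{j\ge0}g_{N+j}w^j$ and of $-\sum_{j<0}g_{N+j}w^j$. Thus
$\int_{\T\setminus K}\|u_N\|^2\to0$ as $N\to\pm\infty$. Let
$s(\theta):=\operatorname{dist}(\theta,K)$. Then
$$
s(\theta)\|u_N'(\theta)\|\lesssim s(\theta)\int_K\frac{\|F(t)\|}{|\theta-t|^2}\,\d t.
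$$
The right side is dominated by the Hardy--Littlewood maximal function of $\|F\|$, which
is in $L^2$. Also $u_N'(\theta)\to0$ by the Riemann--Lebesgue lemma. So
$\int_{\T\setminus K}s^2\|u_N'\|^2\to0$ by dominated convergence.

Partition $\T\setminus K$ into arcs $B$ on which $s\asymp|B|$. Each lies in an arc of
comparable length centred on $K$, so $\|E(B)G^*\|^2\lesssim|B|$. For
$u\in C^1(\overline B;\G)$, integration by parts gives
$$
\Big\|\int_BE(\d\theta)G^*u(\theta)\Big\|^2
\lesssim|B|\Big(\inf_B\|u\|+\int_B\|u'\|\Big)^2
\lesssim\int_B\big(\|u\|^2+s^2\|u'\|^2\big).
$$
Now $E(B)Y=U^{-M}\int_BE(\d\theta)G^*u_M-U^{-N}\int_BE(\d\theta)G^*u_N$, and the
projections $E(B)$ are mutually orthogonal. Summing over $B$ gives
$\|E(\T\setminus K)Y\|\to0$.
\end{proof}

\begin{Theorem}[Strong wave operators]\label{thm_abs}
Assume that $G$ is weakly $U$-smooth and that
\begin{equation}\label{dense}
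\sum_{n\in\Z}\|G_0U_0^n\varphi\|^2<\infty
\quad\hbox{for all $\varphi$ in a dense subset of $\H_\ac(U_0)$.}
\end{equation}
Then $W_\pm(U,U_0,J)$ exist and coincide with $w_\pm(U,U_0,J)$.
\end{Theorem}

\begin{proof}
Let $K_\lambda$ be the set of $\theta$ such that $\|GE(B)G^*\|\le\lambda|B|$ for all
open arcs $B$ centred at $\theta$. It is closed by lower semicontinuity. The Poisson
kernel with $1-r\asymp|B|$ is $\gtrsim|B|^{-1}$ on $B$. So, by \eqref{weak}, the sets
$K_\lambda$ increase to a set of full measure.

If $\varphi$ is as in \eqref{dense}, then $G_0E_0(\d\theta)\varphi=F(\theta)\,\d\theta$
with $F\in L^2(\T;\G)$. For $\psi:=E_0(K_\lambda)\varphi$, the vectors $G_0U_0^n\psi$
are the Fourier coefficients of $1_{K_\lambda}F$. Since
$$
U^{-N}JU_0^N\psi-U^{-M}JU_0^M\psi=\sum_{n=M}^{N-1}U^{-n-1}G^*G_0U_0^n\psi,
$$
Lemma \ref{lem_W} gives convergence on these vectors $\psi$, which are dense in
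$\H_\ac(U_0)$. A convergent sequence has the same limit as its Abel means.
\end{proof}

\begin{Remark}
(a) The hypothesis on $G_0$ in \cite[Thms.~3.3 and 3.7]{T} implies \eqref{dense}, by
\cite[Rem.~3.4(a) and Lemma~2.1(c)]{T}. Hence the representation formula of
\cite[Thm.~3.3]{T} always represents the strong wave operators. When $J^*J=1$ this
follows from \cite[Lemma~3.6(c)]{T}; the point is that $J$ is arbitrary here.

(b) Weak $U_0$-smoothness of $G_0$ also implies \eqref{dense}
\cite[Lemma~2.1(b),(c)]{T}, and $J^*U-U_0J^*=(G_0U_0^*)^*GU$. So, if both factors are
weakly smooth, then $W_\pm(U,U_0,J)$ and $W_\pm(U_0,U,J^*)$ all exist.

(c) The hypothesis on $G$ cannot be reduced to the analogue of \eqref{dense}. Let $U_0$
be absolutely continuous. By the Weyl--von Neumann theorem, there is a pure point $U$
with $G_0:=U_0-U$ Hilbert--Schmidt. Take $J=G=1$. Then \eqref{dense} holds
\cite[Ex.~3.8]{T}, its analogue for $(U,G)$ is vacuous, and $W_\pm$ do not exist.
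\end{Remark}

\section{Stationary theory for anisotropic quantum walks}\label{s3}

In this section, we study the resolvent of a walk with square-summable coin
perturbation. Let $\H:=\ell^2(\Z,\C^2)$ and $U:=SC$, where
$$
(S\Psi)(x):=\begin{pmatrix}\Psi^{(0)}(x+1)\\\Psi^{(1)}(x-1)\end{pmatrix},
\qquad
C(x)=\begin{pmatrix}a_x&b_x\\c_x&d_x\end{pmatrix}\in\mathrm U(2).
$$
The following assumption is in force from now on.

\begin{Assumption}[Square summability]\label{ass}
There are $C_\ell,C_\r\in\mathrm U(2)$ with nonzero diagonal entries such that the
sequence $q_x:=\|C(x)-C_\ell\|$ for $x<0$, $q_x:=\|C(x)-C_\r\|$ for $x\ge0$, belongs to
$\ell^2(\Z)$.
\end{Assumption}

As in \cite{RST,T}, let $U_\star:=SC_\star$ for $\star=\ell,\r$, let
$U_0:=U_\ell\oplus U_\r$ in $\H_0:=\H\oplus\H$, and let
$J(\Psi_\ell,\Psi_\r):=j_\ell\Psi_\ell+j_\r\Psi_\r$ with $j_\r:=1_{[0,\infty)}$ and
$j_\ell:=1-j_\r$.

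Let $\sigma:=\big(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\big)$. The map
$\Psi(x)\mapsto\sigma\Psi(-x)$ conjugates $U$ to the walk with coin $\sigma C(-x)\sigma$.
The operator $\sigma C$ conjugates $U^{-1}$ to the walk with coin $\sigma C^*\sigma$.
We therefore work on the right half-line and with positive times. The objects for the
left half-line and for negative times are defined through these two symmetries.

Fix $x_*\ge1$ with $d_x\ne0$ for $x\ge x_*$, and set $\epsilon_x:=\sum_{y\ge x}q_y^2$.
Write $z=e^{i\omega}$ and $\omega=\theta+i\eta$. In terms of
$\Phi_y:=(\Psi^{(1)}(y),\Psi^{(0)}(y-1))$, the equation $\Psi=zU\Psi$ reads
\begin{equation}\label{transfer}
\Phi_y=T_y\Phi_{y+1},\qquad
T_y(\omega):=\frac1{d_y}\begin{pmatrix}z^{-1}&-c_y\\b_y&z\det C(y)\end{pmatrix},
\quad y\ge x_*.
\end{equation}
By unitarity of $C(y)$, the flux $[\Phi]:=|\Phi^1|^2-|\Phi^2|^2$ satisfies
\begin{equation}\label{flux}
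[\Phi_y]-[\Phi_{y+1}]=(1-|z|^2)\|\Psi(y)\|^2.
\end{equation}

\begin{Lemma}[Weyl solution]\label{lem_weyl}
For $\eta>0$, the solutions of \eqref{transfer} which are square summable at $+\infty$
form a one-dimensional space. Their ratio $\rho_y:=\Phi_y^2/\Phi_y^1$ is analytic in
$z$, and $|\rho_y|\le1$. If $\widetilde\Phi\ne0$ solves \eqref{transfer} for $y<x$ and
$[\widetilde\Phi_x]\ge0$, then its ratio satisfies $|\widetilde\rho_y|\le1$ and
\begin{equation}\label{schwarz}
|\widetilde\rho_y-\rho_y|\le2e^{-2\eta(x-y)},\qquad x_*\le y\le x.
\end{equation}
\end{Lemma}

\begin{proof}
The ratios obey $\rho_y=z\,\mathfrak m_y(z\rho_{y+1})$, where
$\mathfrak m_y(w):=(b_y+w\det C(y))/(1-c_yw)$ is an automorphism of the unit disc.
Prescribe two values in the closed disc at $x$. The resulting values at $y$ are
analytic in $z$ and bounded by $1$, and their difference vanishes to order $2(x-y)$ at
$z=0$. The Schwarz lemma bounds this difference as in \eqref{schwarz}. Hence exactly
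one sequence in the closed disc obeys the recursion, and it is analytic in $z$. By
\eqref{flux}, a solution is square summable if and only if its flux is nonnegative for
all $y$.
\end{proof}

Let $a,b,d$ be the entries of $C_\r$ corresponding to $a_x,b_x,d_x$, let
$\det C_\r=e^{2i\theta_0}$, and let $T$ be the transfer matrix of $C_\r$. Set
$$
\Sigma_\r:=\{\theta:|\sin(\theta+\theta_0)|>|b|\},\qquad
v(\theta):=\big(1-|b|^2\sin^{-2}(\theta+\theta_0)\big)^{1/2},
$$
with $\Sigma_\r:=\T$ and $v:=1$ if $b=0$. Then
$\sigma(U_\r)=\{e^{-i\theta}:\theta\in\overline{\Sigma_\r}\}$, and $v$ is the group
velocity. On $\Sigma_\r$ we have
$$
T=P\operatorname{diag}\big(e^{-i\kappa},e^{-i\kappa+2ik}\big)P^{-1},\qquad
P=(1-|\varrho|^2)^{-1/2}\begin{pmatrix}1&\overline\varrho\\\varrho&1\end{pmatrix},
\quad|\varrho|<1.
$$
Here $|a|\cos k=\cos(\theta+\theta_0)$ and $\kappa'=k'=1/v$. The matrix $P$ is real
analytic and preserves the flux. The first column of $P$ gives the free solution
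$\Psi(y)=e^{i\kappa y}\be$, with $\be:=(e^{i\kappa}P_{21},P_{11})$. Taking
\eqref{flux} to first order in $\eta$ gives $\|\be\|^2=1/v$. By Plancherel's theorem,
$$
(\E_\r f)(y):=\frac1{2\pi}\int_{\Sigma_\r}e^{i\kappa(\theta)y}\be(\theta)f(\theta)\,\d\theta
$$
is an isometry of $L^2(\Sigma_\r,\d\theta/2\pi)$ onto the states of positive velocity,
and $U_\r\E_\r f=\E_\r(e^{-i\theta}f)$. Let
$\mathcal K:=L^2(\Sigma_\ell)\oplus L^2(\Sigma_\r)$ and $\E:=\E_\ell\oplus\E_\r$. The
range $\H_0^+$ of $\E$ is the outgoing subspace. On the incoming subspace
$\H_0^-:=(\H_0^+)^\perp$, non-stationary phase gives $JU_0^n\to0$ strongly as
$n\to+\infty$. The first-order phases are
$$
\phi_x(\theta):=\Im\big(P^{-1}T_xT^{-1}P\big)_{11},\qquad
\Theta_x:=\sum_{x_*\le y<x}\phi_y.
$$

All these real analytic functions are continued analytically. We call a closed arc
$I\subset\Sigma_\r$ \emph{admissible} if it is the middle half of the diameter of a
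closed disc with the following properties. The continuations exist near the disc, those
of $\varrho$ and $\overline\varrho$ have modulus less than $1$, and $\Im k\ge c\eta$ on
the open upper half $\D$ of the disc. Every point of $\Sigma_\r$ is the centre of such
an arc. Let $\D'$ be the concentric half-disc with $3/4$ of the radius. Constants may
depend on $I$, and $c>0$ denotes a small constant.

The matrix $M_x:=e^{-i\phi_x}P^{-1}T_xT^{-1}P$ preserves the flux for real $\omega$, and
\begin{equation}\label{M}
M_x=1+O(q_x),\qquad M_x^{11}=1+O(q_x^2).
\end{equation}
Indeed, if $P^{-1}T_xT^{-1}P=1+Q$, then $2\Re Q^{11}=|Q^{21}|^2-|Q^{11}|^2$ for real
$\omega$. Analytic continuation of this identity gives $Q^{11}=i\phi_x+O(q_x^2)$. By
Cauchy's estimates, the error bounds in \eqref{M} also hold after differentiation in
$\omega$.

For $\omega\in\D$ and a nonzero solution with nonnegative flux, write
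$P^{-1}\Phi_x=A_x(1,r_x)$. Then $|A_x|\asymp\|\Phi_x\|$, and $r_x$ is a bounded Lipschitz
function of $\rho_x$, with $|r_x|^2\le1+O(\eta)$. Put $s_x:=e^{2ik}r_{x+1}$. For
$x\ge x_0$, with $x_0$ so large that $q_x$ is small, \eqref{transfer} becomes
\begin{equation}\label{ricc}
A_x=e^{-i\kappa+i\phi_x+g_x}A_{x+1},\quad
e^{g_x}=M_x^{11}+M_x^{12}s_x,\quad
e^{g_x}r_x=M_x^{21}+M_x^{22}s_x,
\end{equation}
where $g_x$ is the principal logarithm. In particular,
\begin{equation}\label{lin}
g_x=M_x^{12}s_x+O(q_x^2),\qquad r_x=s_x+M_x^{21}+O(q_x|s_x|+q_x^2).
\end{equation}
Unless stated otherwise, $r_x,s_x,g_x$ refer to the Weyl solution.

\begin{Lemma}\label{lem_h}
Let $x\ge x_0$ and $\omega\in\D$, with $x_0$ large enough.
\begin{enumerate}
\item[(a)] We have $|r_x|\lesssim\sum_{y\ge x}e^{-c\eta(y-x)}q_y$ and
$\sum_{y\ge x}|g_y|\lesssim\epsilon_x/\eta$. So $h_x:=\sum_{y\ge x}g_y$ is analytic in $\D$.
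\item[(b)] There are constants $K_0,K_1$ such that, with $\nu:=1+K_0\eta$, the quantity
$$
\L_x:=2\Re h_x+\log\big(1-|r_x|^2/\nu\big)
$$
satisfies $\L_x\ge\L_y-K_1\epsilon_x$ for $y\ge x$, and $\L_x\ge-K_1\epsilon_x$. In
particular, $H_x:=h_x+K_1\epsilon_x$ has nonnegative real part.
\item[(c)] The function $h_x$ has nontangential limits a.e. on $I$. For small $\eta>0$
and all $t>0$,
\begin{equation}\label{weak11}
\big|\{\theta\in I:|h_x(\theta+i\eta)|>t\}\big|\lesssim\frac{\epsilon_x}t,\qquad
\int_I|h_x(\theta+i\eta)|\,\d\theta\lesssim\epsilon_x\log\frac1\eta.
\end{equation}
The first bound also holds for $\eta=0$. If $\omega,\omega'\in\D'$ and
$\Im\omega'\asymp\Im\omega=\eta$, then
\begin{equation}\label{harnack}
|h_x(\omega')-h_x(\omega)|\lesssim\big(1+|\omega'-\omega|^2/\eta^2\big)\Re H_x(\omega).
\end{equation}
\end{enumerate}
The constants depend only on $I$ and $C_\r$.
\end{Lemma}

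\begin{proof}
(a) Since $r_x$ is bounded, \eqref{lin} gives $|r_x|\le e^{-c\eta}|r_{x+1}|+O(q_x)$,
and we iterate. Young's inequality then gives
$\sum_{y\ge x}|r_y|^2\lesssim\epsilon_x/\eta^2$. The bound on $g$ follows from
\eqref{lin} and the Cauchy--Schwarz inequality.

(b) Choose $K_0$ so that $\nu-|r_x|^2\ge\eta$. Since $M_x$ preserves the flux for
$\eta=0$, \eqref{M} and its derivative give
$$
|e^{g_x}|^2(1-|r_x|^2)=[M_x(1,s_x)]=1-|s_x|^2+O\big(\eta q_x|s_x|+\eta q_x^2\big).
$$
Also $|e^{g_x}|^2K_0\eta=K_0\eta+O(\eta q_x|s_x|+\eta q_x^2)$ and
$|s_x|^2\le(1-c\eta)|r_{x+1}|^2$. Add the two identities. The gain
$c\eta|r_{x+1}|^2$ absorbs $\eta q_x|s_x|$ up to $O(\eta q_x^2)$, so
$$
|e^{g_x}|^2(\nu-|r_x|^2)\ge\nu-|r_{x+1}|^2-O(\eta q_x^2)
\ge(\nu-|r_{x+1}|^2)\big(1-O(q_x^2)\big).
$$
Thus $\L_x\ge\L_{x+1}-K_1q_x^2$. Sum over $x$, and note that $\L_y\to0$ as
$y\to\infty$ by (a).

(c) Map $\D$ conformally onto the unit disc. The map extends analytically, with nonzero
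derivative, across the open diameter. By (a), $|H_x|\lesssim\epsilon_x$ at a fixed
point of $\D$. So $H_x$ is, up to a constant $O(\epsilon_x)$, the Herglotz integral of a
positive measure of mass $O(\epsilon_x)$. The claims now follow from Fatou's theorem,
the weak $L^1$ bound for the nontangential maximal function of such an integral, the
size of its kernel, and the Harnack and Schwarz--Pick inequalities.
\end{proof}

For finitely supported $\varphi$, let $\Psi_\varphi(\omega):=(1-zU)^{-1}\varphi$. Far to
the right it is a multiple of the Weyl solution. By \eqref{ricc}, its coefficients
satisfy
\begin{equation}\label{Lambda}
A_x=\Lambda^\r_\varphi(\omega)\,e^{i\kappa x-i\Theta_x+h_x}
\quad\hbox{for all large $x$,}
\end{equation}
with $\Lambda^\r_\varphi$ independent of $x$. Matrix elements of $(1-zU)^{-1}$ are linear
combinations of functions with positive real part, and $e^{-h_x}$ is bounded. Hence
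$\Lambda_\varphi^\r$ has nontangential limits a.e. on $\Sigma_\r$. By the inequality
behind \eqref{harnack}, for a.e. $\theta\in I$ we also have
\begin{equation}\label{growth}
|\Lambda^\r_\varphi(\theta+\eta(\tau+i))|\lesssim_\theta1+\tau^2
\quad\hbox{whenever }\theta+\eta(\tau+i)\in\D'.
\end{equation}

\begin{Theorem}[Stationary wave operator]\label{thm_stat}
The map $\Omega\varphi:=(\Lambda^\ell_\varphi,\Lambda^\r_\varphi)$ extends to a partial
isometry from $\H$ onto $\mathcal K$, with initial space $\H_\ac(U)$, and
$\Omega U=e^{-i\theta}\Omega$.
\end{Theorem}

\begin{proof}
For large $x$, \eqref{flux} gives
$(1-|z|^2)\|1_{[x,\infty)}\Psi_\varphi\|^2=[\Phi_x]$. For a.e. $\theta\in I$, the
limit of this quantity as $\eta\searrow0$ is
$$
|A_x|^2(1-|r_x|^2)=|\Lambda^\r_\varphi(\theta)|^2e^{\L_x(\theta)}.
$$
By \eqref{flux}, it does not depend on $x$. Since
$-K_1\epsilon_x\le\L_x\le2\Re h_x$, \eqref{weak11} shows that $\L_x\to0$ in measure. So
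the limit is $|\Lambda_\varphi^\r(\theta)|^2$.

For a.e. $\theta\notin\overline{\Sigma_\r}$, the limit is $0$. Indeed, let $U'$ have
coin $C$ on $[x,\infty)$ and $C_\r$ elsewhere. For large $x$, $e^{-i\theta}$ is in the
resolvent set of $U'$. The vector $(1-zU')1_{[x,\infty)}\Psi_\varphi$ is controlled by
$\Psi_\varphi(x-1)$ and $\Psi_\varphi(x)$, which stay bounded for a.e. $\theta$. So
$1_{[x,\infty)}\Psi_\varphi$ stays bounded.

The same holds on the left. By Fatou's theorem, $(1-|z|^2)\|\Psi_\varphi\|^2$ tends
a.e. to $2\pi$ times the spectral density of $\varphi$. Hence
$\|\Omega\varphi\|=\|P_\ac(U)\varphi\|$. The intertwining relation follows from
$\Psi_{U\varphi}=z^{-1}(\Psi_\varphi-\varphi)$.

The range of $\Omega$ is thus closed and invariant under multiplication by
$e^{\pm i\theta}$. If $(f_\ell,f_\r)$ is orthogonal to it, then
$\Lambda^\ell_\varphi\overline{f_\ell}+\Lambda^\r_\varphi\overline{f_\r}=0$ a.e. for
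each finitely supported $\varphi$ (functions being extended by zero). Let $\Psi$ be the
Weyl solution with $\Phi_x^1=1$, for a fixed large $x$. Then
$(1-zU)1_{[x,\infty)}\Psi=\sum_j\gamma_j(\omega)\varphi_j$, with four fixed basis
vectors $\varphi_j$ and coefficients $\gamma_j$ which are bounded and analytic near the
real axis. By linearity, $\sum_j\gamma_j\Lambda^\ell_{\varphi_j}=0$, whereas
$\sum_j\gamma_j\Lambda^\r_{\varphi_j}=A_xe^{-i\kappa x+i\Theta_x-h_x}\ne0$ a.e. on $I$.
So $f_\r=0$, and likewise $f_\ell=0$.
\end{proof}

\section{Modified wave operators}\label{s4}

In this section, we show that $\Omega^*$ is a strong limit. Throughout,
$$
\eta:=n^{-1/2},\qquad X=X_n(\theta):=\lfloor nv(\theta)\rfloor.
$$
The Dollard phase is $\Xi^{\rm D}_n(\theta):=-\Theta_X(\theta)$. Our modifier is
$\Xi_n:=\Xi_n^{\rm D}$ if $b=0$, and
\begin{equation}\label{modifier}
\Xi_n(\theta):=\arg\frac{(T^{X-x_*})_{11}}{(T_{x_*}\cdots T_{X-1})_{11}}(\theta+i\eta)
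\qquad\hbox{if }b\ne0.
\end{equation}
Both phases are set to $0$ if $X\le x_*$. The two entries in \eqref{modifier} are
nonzero by \eqref{flux}. Their quotient is the transmission amplitude of the coins
crossed up to time $n$, divided by the free one. Together with their left counterparts,
these phases act on $\H_0^+$ by multiplication in the representation $\E$. We let
$e^{i\Xi_n}$ and $e^{i\Xi_n^{\rm D}}$ act as the identity on $\H_0^-$. They are then
unitary operators commuting with $U_0$.

In the next two lemmas, $b\ne0$ and $I$ is an admissible arc on which $v'\ne0$. Such
arcs cover $\Sigma_\r$ except for two points. For large $n$, we set on $I$
$$
\widetilde\Xi_n(\theta):=\Xi_n^{\rm D}(\theta)+\Im h_X(\theta+i\eta).
$$

\begin{Lemma}\label{lem_loc}
\begin{enumerate}
\item[(a)] $\Re H_X(\theta+i\eta)\to0$ in measure on $I$. For each $L\ge1$, there are
functions $\delta_n\to0$ in measure on $I$ such that
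$$
|r_y(\omega)|+q_y\le\delta_n(\theta),\qquad
\big|h_y(\omega)-i\Theta_y(\omega)-i\widetilde\Xi_n(\theta)\big|\le\delta_n(\theta)(1+\tau^2)
$$
whenever $|y-X|\le L/\eta$ and $\omega=\theta+\eta(\tau+i)\in\D'$.
\item[(b)] For fixed $\tau\in\R$,
$\widetilde\Xi_n(\theta+\eta\tau)-\widetilde\Xi_n(\theta)\to0$ in measure on $I$.
\item[(c)] $e^{i(\Xi_n-\widetilde\Xi_n)}$ converges in measure on $I$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Since $q\in\ell^2$, we have $\eta\sum_{0\le y\le2n}q_y\to0$. Therefore
\begin{equation}\label{theta}
\sup_{y\le2n}\ \sup_{\overline\D}|\Theta_y'|=o(1/\eta).
\end{equation}
Let $m_n(\theta):=\sum_{y\ge0}e^{-c\eta|y-X|}q_y$. As $v'\ne0$, we have
$\int_Ie^{-c\eta|y-X|}\d\theta\lesssim(n\eta)^{-1}=\eta$. The terms with $y>2n$ are
exponentially small. Thus $\int_Im_n\to0$. By Lemma \ref{lem_h}(a) and \eqref{lin},
$$
|r_y(\omega)|+q_y+|h_y(\omega)-h_X(\omega)|+|\Theta_y(\omega)-\Theta_X(\omega)|
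\lesssim_Lm_n(\theta).
$$
Let $x_1:=\min_IX$, so that $x_1\asymp n$. Where $m_n$ is small, Lemma \ref{lem_h}(b)
gives, at the point $\theta+i\eta$,
$$
2\Re h_X\le\L_X+O(m_n^2)\le2\Re h_{x_1}+K_1\epsilon_{x_1}+O(m_n^2).
$$
The index $x_1$ does not depend on $\theta$, so \eqref{weak11} applies to it. Hence
$\Re H_X\to0$ in measure. The remaining claim follows from \eqref{harnack} and
\eqref{theta}.

(b) Apply (a) with $y=X_n(\theta+\eta\tau)$, and use \eqref{theta}.

(c) We work at $\omega=\theta+i\eta$. Normalise the Weyl solution by $\Phi^1_{x_*}=1$,
and compare it with $\widetilde\Phi_y:=T_y\cdots T_{X-1}(1,0)$. By \eqref{schwarz},
$\sum_{x_0\le y<X}|\widetilde g_y-g_y|\lesssim m_n$. So \eqref{ricc} gives
$\widetilde A_{x_0}/\widetilde A_X=(1+o(1))A_{x_0}/A_X$, with $o(1)$ understood in
measure. Since $\widetilde\rho_{x_0}-\rho_{x_0}\to0$, we also have
$\widetilde\Phi^1_{x_*}/\widetilde A_{x_0}=(1+o(1))/A_{x_0}$. Finally,
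$\widetilde A_X=(P^{-1})_{11}$. Altogether,
$$
(T_{x_*}\cdots T_{X-1})_{11}=(1+o(1))\,\frac{(P^{-1})_{11}}{A_X},
\qquad A_X=\Lambda(\omega)e^{i\kappa X-i\Theta_X+h_X}.
$$
Here $\Lambda=A_{x_0}e^{-i\kappa x_0+i\Theta_{x_0}-h_{x_0}}$ has nonzero nontangential
limits a.e. The same holds for the constant coin, with $\Theta=h=0$. Divide the two
formulas and use (a).
\end{proof}

For $K\ge1$, introduce the periodised Gaussian
$$
\Gamma_\theta(\theta'):=\sum_{l\in\Z}e^{-(\theta'-\theta+2\pi l)^2/(K\eta)^2},
\qquad\Gamma_\theta(U):=\int_\T\Gamma_\theta(\theta')E(\d\theta').
$$

\begin{Lemma}\label{lem_gauss}
For fixed $K,L\ge1$ and finitely supported $\varphi$, the function
$$
\frac1\eta\max_{|y-X|\le L/\eta}\Big\|\big(U^n\Gamma_\theta(U)\varphi\big)(y)
-\Lambda^\r_\varphi(\theta)e^{i\widetilde\Xi_n(\theta)}
\big(U_\r^n\E_\r\Gamma_\theta\big)(y)\Big\|
$$
tends to $0$ in measure on $I$.
\end{Lemma}

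\begin{proof}
Passing to subsequences, we may fix $\theta$ such that $\delta_n(\theta)\to0$ (for the
window $L+1$), \eqref{growth} holds, and $\Lambda^\r_\varphi$ has a nontangential limit.
We have $\Psi_\varphi=\sum_{m\ge0}e^{im\omega}U^m\varphi$, and the Fourier coefficients
of $\Gamma_\theta$ with index of modulus above $n$ sum to $O(e^{-cn})$. Hence
$$
U^n\Gamma_\theta(U)\varphi=\frac1{2\pi}\int_{\R+i\eta}e^{-in\omega}
e^{-(\omega-\theta)^2/(K\eta)^2}\Psi_\varphi(\omega)\,\d\omega+O(e^{-cn}).
$$
On this line, $|e^{-in\omega}|=e^{\sqrt n}$ and $\|\Psi_\varphi\|\lesssim1/\eta$. So the
part $|\Re\omega-\theta|>c$ is $O(e^{-c'n})$. By Cauchy's theorem, and up to a similar
error, $(U_\r^n\E_\r\Gamma_\theta)(y)$ is the integral over the remaining segment with
$e^{i\kappa y}\be$ in place of $\Psi_\varphi(\omega)(y)$.

On that segment, write $\omega=\theta+\eta(\tau+i)$, so that $\d\omega=\eta\,\d\tau$. By
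\eqref{ricc}, \eqref{Lambda} and Lemma \ref{lem_loc}(a),
$$
\Psi_\varphi(\omega)(y)=e^{i\kappa(\omega)y}\Lambda^\r_\varphi(\omega)
e^{i\widetilde\Xi_n(\theta)+O(\delta_n(1+\tau^2))}\big(\be(\omega)+O(\delta_n)\big).
$$
Moreover, $\Im\kappa(\omega)=\eta/v(\theta)+O(\eta^2(1+|\tau|))$ and
$y=nv(\theta)+O(L/\eta)$. Therefore
$|e^{-in\omega+i\kappa(\omega)y}|\le e^{O(L+|\tau|)}$. The difference of the two
integrands thus tends to $0$ for each $\tau$, uniformly in $y$. For large $n$, it is
bounded by a constant times $(1+\tau^2)e^{O(|\tau|)-\tau^2/(2K^2)}$. Dominated
convergence concludes the proof.
\end{proof}

\begin{Theorem}[Modified wave operators]\label{thm_main}
Under Assumption \ref{ass}, the limits
$$
W_\pm:=\slim_{n\to\pm\infty}U^{-n}JU_0^ne^{i\Xi_n}
$$
exist. They are partial isometries with initial spaces $\H_0^\pm$ and range
$\H_\ac(U)$, and $UW_\pm=W_\pm U_0$. In particular, the scattering operator $W_+^*W_-$
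is unitary from $\H_0^-$ onto $\H_0^+$. Moreover, $W_+=\Omega^*u\,\E^*$, where $u$ is
the unimodular function given by Lemma \ref{lem_loc}(c) (and $u=1$ on a side with
diagonal limit coin).
\end{Theorem}

\begin{proof}
Set $\widetilde\Xi_n:=\Xi_n^{\rm D}$ if $b=0$. We show, for $f$ in a total subset of
$L^2(\Sigma_\r)$, that
\begin{equation}\label{key}
\psi_n:=U_\r^n\E_\r\big(e^{i\widetilde\Xi_n}f\big)\quad\hbox{satisfies}\quad
U^{-n}\psi_n\to\Omega^*(0,f),\qquad j_\ell\psi_n\to0.
\end{equation}
By Theorem \ref{thm_stat}, $\|\Omega^*(0,f)\|=\|f\|=\|\psi_n\|$. For the first limit, it
is therefore enough to prove, for finitely supported $\varphi$, that
\begin{equation}\label{wk}
\langle U^n\varphi,\psi_n\rangle\to\frac1{2\pi}\int\Lambda^\r_\varphi\overline f\,\d\theta.
\end{equation}

\emph{Wave packets.} Let $b\ne0$, and let $f$ be smooth and supported in the interior of
an arc $I$ as above. Take $0\le\chi\in C_c^\infty(-1,1)$ with $\int\chi=1$, and set
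$$
\chi_\eta:=\eta^{-1}\chi(\cdot/\eta),\qquad
p_\theta:=U_\r^n\E_\r\chi_\eta(\cdot-\theta),\qquad F_n:=e^{i\widetilde\Xi_n}f.
$$
By Lemma \ref{lem_loc}(b), $\|F_n-F_n*\chi_\eta\|\to0$. That is,
\begin{equation}\label{packets}
\Big\|\psi_n-\int_IF_n(\theta)p_\theta\,\d\theta\Big\|\to0.
\end{equation}
We have $\|p_\theta\|^2\asymp1/\eta$. In the integral defining $p_\theta(y)$, use
$\kappa$ as variable and expand the phase to second order. Since $n\eta^2=1$, the
remainder has bounded derivatives on the scale $\eta$. Integration by parts then gives
\begin{equation}\label{decay}
\|p_\theta(y)\|\lesssim_m(1+\eta|y-X|)^{-m}\quad\hbox{for every }m.
\end{equation}
In particular, $j_\ell\psi_n\to0$. Because of \eqref{packets}, \eqref{wk} will follow from
\begin{equation}\label{L1}
\int_I\Big|\langle U^n\varphi,p_\theta\rangle
-\tfrac1{2\pi}\Lambda^\r_\varphi(\theta)e^{i\widetilde\Xi_n(\theta)}\Big|\,\d\theta\to0.
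\end{equation}

\emph{The packets are quasimodes of $U$.} Since $v'\ne0$, \eqref{decay} gives
$\int_I\|p_\theta(y)\|^2\d\theta\lesssim\eta$ for every $y$. The sites $y<0$ contribute
$O(n^{-\infty})$ in total, so
$$
\int_I\|(U-U_\r)p_\theta\|^2\,\d\theta\lesssim\eta\sum_{y\ge0}q_y^2+O(n^{-\infty})\lesssim\eta.
$$
Also $\|(U_\r-e^{-i\theta})p_\theta\|^2\lesssim\eta$. With
$D_\theta:=|U-e^{-i\theta}|+\eta$, we get
$\int_I\|D_\theta p_\theta\|^2\d\theta\lesssim\eta$. On the other hand, the spectral
theorem and Fubini's theorem give, for large $n$,
$$
\int_I\big\|D_\theta^{-1}(1-\Gamma_\theta(U))\varphi\big\|^2\d\theta\lesssim\frac1{K\eta},
\qquad\int_I\|\Gamma_\theta(U)\varphi\|^2\,\d\theta\lesssim K\eta.
$$
By the Cauchy--Schwarz inequality, replacing $\varphi$ by $\Gamma_\theta(U)\varphi$ in
the inner product in \eqref{L1} costs $O(K^{-1/2})$. Next,
$$
\langle U_\r^n\E_\r\Gamma_\theta,p_\theta\rangle
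=\frac1{2\pi}\int\Gamma_\theta\,\chi_\eta(\cdot-\theta)=\frac1{2\pi}+O(K^{-2}).
$$
So the integral in \eqref{L1} is at most
$\int_I|\langle Z_\theta,p_\theta\rangle|\,\d\theta+O(K^{-1/2})$, where
$$
Z_\theta:=U^n\Gamma_\theta(U)\varphi
-\Lambda^\r_\varphi(\theta)e^{i\widetilde\Xi_n(\theta)}U_\r^n\E_\r\Gamma_\theta,
\qquad\int_I\|Z_\theta\|^2\,\d\theta\lesssim K\eta.
$$

\emph{The main term.} Let $p'_\theta$ be the restriction of $p_\theta$ to
$|y-X|\le L/\eta$. By \eqref{decay}, $\|p_\theta-p'_\theta\|^2\lesssim(L\eta)^{-1}$, so
replacing $p_\theta$ by $p'_\theta$ costs $O((K/L)^{1/2})$. The functions
$\theta\mapsto\langle Z_\theta,p'_\theta\rangle$ are bounded in $L^2(I)$. They tend to
$0$ in measure by Lemma \ref{lem_gauss}, because
$\sum_y\|p'_\theta(y)\|\lesssim1/\eta$. Hence they tend to $0$ in $L^1(I)$. Letting
$n\to\infty$, then $L\to\infty$, then $K\to\infty$ proves \eqref{L1}.

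\emph{The case $b=0$.} Here $P=1$, $e^{i\kappa}=zd$, $\be=(0,1)$ and $X=n$, and $\phi_x$
does not depend on $\omega$. The functions
$g_x=\log\big((1-c_xz\rho_{x+1})d/d_x\big)-i\phi_x$ are analytic for $|z|<1$. By Lemma
\ref{lem_h} and the maximum principle, $h_x\to0$ locally uniformly in the disc, and
$e^{-h_x}$ is bounded. For large $x$, \eqref{Lambda} reads
$$
\sum_{m\ge0}z^m(U^m\varphi)^{(1)}(x)=\Lambda^\r_\varphi(z)(zd)^xe^{-i\Theta_x+h_x(z)}.
$$
The left side is in $H^p$ for $p<1$, and $\Lambda_\varphi^\r$ has $L^2$ boundary values.
So $z^x\Lambda^\r_\varphi\in H^2$ by Smirnov's theorem. Take $x=n+j$ with $j$ fixed, and
compute the coefficient of $z^n$ on the circle $|z|=1/2$. This gives
$$
d^{-n-j}e^{i\Theta_n}(U^n\varphi)^{(1)}(n+j)\to
\frac1{2\pi}\int_\T\Lambda^\r_\varphi e^{ij\theta}\,\d\theta.
$$
This is \eqref{wk} for $f=e^{-ij\theta}$, for which $\psi_n$ is supported at $n+j$.

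\emph{Conclusion.} The limits \eqref{key}, their left counterparts and Lemma
\ref{lem_loc}(c) give $W_+=\Omega^*u\,\E^*$. The properties of $W_+$ follow from Theorem
\ref{thm_stat}. For $W_-$, apply this to the walk with coin $\sigma C^*\sigma$. The
change of identification operator is harmless, since
$\sigma CJ-J(\sigma C_\ell\oplus\sigma C_\r)$ is compact and the vectors $\psi_n$ tend
weakly to $0$.
\end{proof}

\begin{Corollary}[Weak limit theorem]
Let $\varphi\in\H_\ac(U)$ be a unit vector, with $\Omega\varphi=(f_\ell,f_\r)$. As
$n\to+\infty$, the measures $\sum_x\|(U^n\varphi)(x)\|^2\delta_{x/n}$ converge weakly
to the sum of the images of $|f_\ell|^2\d\theta/2\pi$ under $-v_\ell$ and of
$|f_\r|^2\d\theta/2\pi$ under $v_\r$, where $v_\ell,v_\r$ are the two group velocities.
\end{Corollary}

\begin{proof}
Fix $t$ which is not an atom of the limit measure. Approximate $f_\r$ by a finite sum of
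smooth functions, on the support of each of which either $v_\r<t$ or $v_\r>t$. By
\eqref{packets} and \eqref{decay}, the corresponding waves $\psi_n$ concentrate on
$x<tn$ or on $x>tn$, respectively. This is immediate if $b=0$. Do the same on the left
and use \eqref{key}. The distribution functions then converge at $t$.
\end{proof}

\begin{Remark}
The exponent $2$ in Assumption \ref{ass} cannot be increased. A half-line walk is a CMV
matrix in which every second Verblunsky coefficient vanishes \cite{CGMV}. Suppose that
the coefficients tend to $0$, are not square summable, and are supported on a sequence
$n_l$ with $n_{l+1}/n_l\to\infty$. Then the spectrum is purely singular continuous
\cite[Sec.~12.5]{Si}. Taking the values $(l+1)^{-1/2}$ on both half-lines, and coupling
them by a finite rank perturbation, gives a walk with $C_\ell=C_\r=1$,
$q\in\bigcap_{p>2}\ell^p$ and $\H_\ac(U)=\{0\}$.
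\end{Remark}

\section{Comparison with the Dollard modifier}\label{s5}

In this section, we study $W^{\rm D}(n):=U^{-n}JU_0^ne^{i\Xi_n^{\rm D}}$. Let
$W^{\rm D}_+:=\Omega^*\E^*$, and let $W_-^{\rm D}$ be its time-reversed counterpart.
These are partial isometries from $\H_0^\pm$ onto $\H_\ac(U)$.

\begin{Theorem}[Dollard wave operators]\label{thm_D}
\begin{enumerate}
\item[(a)] Under Assumption \ref{ass}, for every $\psi\in\H_0$,
$$
\frac1N\sum_{n=1}^N\big\|W^{\rm D}(\pm n)\psi-W^{\rm D}_\pm\psi\big\|\to0.
$$
\item[(b)] If moreover $\log n\sum_{n\le|x|\le2n}q_x^2\to0$, then
$W^{\rm D}(\pm n)\to W^{\rm D}_\pm$ strongly.
\item[(c)] Let $C_\ell=C_\r$ have no zero entry. There is a real sequence
$\beta\in\ell^2$, supported on $x>0$, with $\sum_x\beta_x$ convergent and
$\log n\sum_{n\le x\le2n}\beta_x^2$ bounded, for which the coin
$C(x)=e^{i\beta_x}C_\r$ has the following properties. The stationary wave operators
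$w_\pm(U,U_0,J)$ exist and are partial isometries from $\H_0^\pm$ onto $\H_\ac(U)$. But
neither $U^{-n}JU_0^n$ nor $W^{\rm D}(n)$ converges strongly as $n\to+\infty$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By \eqref{key}, we need only consider $b\ne0$ and an arc $I$ as in Section \ref{s4}. On
$I$, the phases $\widetilde\Xi_n$ and $\Xi_n^{\rm D}$ differ by
$\Im h_X(\theta+i\eta)$.

(a) Let $N\le n<2N$. By \eqref{harnack} and Lemma \ref{lem_loc}(a), we may replace $\eta$
by $N^{-1/2}$ in $h_X(\theta+i\eta)$, with an error tending to $0$ in measure. For
$\theta\in I$, the map $n\mapsto X_n(\theta)$ has bounded multiplicity and takes its
values in $[cN,2N]$. So, by \eqref{weak11},
\begin{align*}
&\frac1N\sum_{N\le n<2N}\big|\{\theta\in I:|h_{X_n(\theta)}(\theta+iN^{-1/2})|>t\}\big|\\
&\qquad\lesssim\frac1N\sum_{cN\le x\le2N}\big|\{\theta\in I:|h_x(\theta+iN^{-1/2})|>t\}\big|
\lesssim\frac{\epsilon_{\lfloor cN\rfloor}}t\to0.
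\end{align*}
Together with \eqref{key}, this proves the claim.

(b) We show that $h_X(\theta+i\eta)\to0$ in measure. This holds for $h_{x_1}$, with
$x_1=\min_IX$, by \eqref{weak11}. Let $B:=\lceil2\sqrt n\log n\rceil$,
$x_j:=x_1+(j-1)B$ and $e_j:=\sum_{x_j\le y<x_{j+2}}q_y^2$. For $x_j\le y<x_{j+1}$,
replacing the coin by $C_\r$ on $[x_{j+2},\infty)$ changes $g_y$ by $O(n^{-4})$, by
\eqref{schwarz}. Apply Lemma \ref{lem_h} to this truncated coin. Up to errors
$O(n^{-3})$, we get
$$
\int_I|h_{x_j}-h_{x_{j+1}}|\,\d\theta\lesssim e_j\log n,
\qquad\sum_{x_j\le y<x_{j+1}}|g_y|\lesssim e_j/\eta.
$$
Use the first bound for the complete blocks between $x_1$ and $X$, and the second for
the block containing $X$. The set of $\theta$ with $x_j\le X<x_{j+1}$ has measure
$\lesssim B/n\asymp\eta\log n$. Hence
$$
\int_I|h_X-h_{x_1}|\,\d\theta\lesssim\log n\sum_{x_1\le y\le2n}q_y^2+o(1)\to0.
$$

(c) For such a coin, $T_x(\omega)=T(\omega+\beta_x)$. The matrix
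$\dot M:=P^{-1}T'T^{-1}P$ has diagonal entries $-i/v$ and $i/v$, and its determinant is
$\det T'/\det T=|a|^{-2}$. Thus
\begin{gather*}
\phi_x=-\beta_x/v+O(\beta_x^2),\qquad
M_x^{12}=\beta_x\dot M^{12}+O(\beta_x^2),\qquad
M_x^{21}=\beta_x\dot M^{21}+O(\beta_x^2),\\
\mu:=\dot M^{12}\dot M^{21}=v^{-2}-|a|^{-2}.
\end{gather*}
Where $v'\ne0$, we have $\mu>0$ and $e^{4ik}\ne1$. Take $I$ so short that $k$ varies by
less than $1$ on it and $e^{2i(k(\theta)+k(\theta'))}\ne1$ for $\theta,\theta'\in I$.
Let $v(I)=[v_1,v_2]$, and define $\psi$ near this interval by
$\psi'(v(\theta))=2k(\theta)$. Choose large integers $N_j$ with $N_{j+1}\ge e^{N_j}$,
and a small $\lambda>0$. For $N=N_j$ and $v_1N\le y\le v_2N$, set
$$
\beta_y:=\alpha N^{-1/2}\cos\psi_y,\qquad
\psi_y:=N\psi(y/N),\qquad\alpha^2:=\lambda/\log N.
$$
Set $\beta_y:=0$ elsewhere. Then $\beta\in\ell^2$, and the logarithmic bound holds. By
summation by parts, the partial sums of $\beta$ within a block are $O(N^{-1/2})$. So
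$\sum\beta_y$ converges, and $\Xi_n^{\rm D}$ converges pointwise in both time
directions. By (a), the Ces\`aro means of $U^{\mp n}JU_0^{\pm n}$ converge strongly to
partial isometries from $\H_0^\pm$ onto $\H_\ac(U)$. Hence so do the Abel means.

Suppose that $U^{-n}JU_0^n$, or equivalently $W^{\rm D}(n)$, converges strongly. By
(a), the limit of $W^{\rm D}(n)$ is $W_+^{\rm D}$, which is isometric on $\H_0^+$. So
$j_\ell U_\r^n\E_\r(e^{i\Xi^{\rm D}_n}f)\to0$, and comparison with \eqref{key} gives
$e^{i\Im h_X(\theta+i\eta)}\to1$ in measure on $I$. For small $\lambda$, this
contradicts the following limit, which we now prove. Along $n=N=N_j$, for $\theta$ in
the interior of $I$,
\begin{equation}\label{ce}
h_X(\theta+i\eta)\to-\tfrac{i\lambda}{16}\,\mu(\theta)v(\theta)v'(\theta).
\end{equation}

Let $\omega=\theta+i\eta$ and $Y:=\lfloor v_2N\rfloor$. By Lemma \ref{lem_h}(a), the
later blocks give $h_{Y+1}=O(N^{-1/2})$ and $r_{Y+1}=O(e^{-\sqrt N})$. For
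$X\le y\le Y$, put
$$
w_y:=\frac1{1+\eta(y-X)},\quad
R_y:=\sum_{y<y'\le Y}e^{2ik(\omega)(y'-y)}\beta_{y'},\quad
\xi_y:=e^{2ik(\omega)-i(\psi_{y+1}-\psi_y)}.
$$
Then $w_y\gtrsim\eta$, $|\xi_y|\le e^{-c\eta}$, $|1-\xi_y|\asymp\eta/w_y$ and
$|\xi_{y+1}-\xi_y|\lesssim\eta^2$. The quantity
$$
D_y:=\sum_{y<y'\le Y}\xi_y\cdots\xi_{y'-1}-\frac{\xi_y}{1-\xi_y}
$$
satisfies $D_Y=O(1)$ and
$$
D_y=\xi_y\Big(D_{y+1}+\frac1{1-\xi_{y+1}}-\frac1{1-\xi_y}\Big)=\xi_yD_{y+1}+O(w_y^2).
$$
Hence $D_y=O(1+w_y^2/\eta)$. The same argument bounds by $O(1)$ the sum coming from the
other exponential in $\cos\psi_{y'}$, which is not resonant. Therefore
$$
R_y=\frac{\alpha\eta}2\,e^{-i\psi_y}\frac{\xi_y}{1-\xi_y}+O(\alpha w_y^2+\alpha\eta),
\qquad|R_y|\lesssim\alpha w_y.
$$
Let $Z:=\max_{X\le y\le Y}|s_y|/w_y$. Since $q_y\lesssim\alpha\eta$ and $w_y$ decreases,
iterating \eqref{lin} gives $|s_y-\dot M^{21}R_y|\lesssim(\alpha Z+\alpha^2)w_y$. As
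$\alpha\to0$, it follows that $Z\lesssim\alpha$, and then that
$s_y=\dot M^{21}R_y+O(\alpha^2w_y)$. We insert this in the formula \eqref{lin} for
$g_y$ and obtain
$$
h_X=\mu(\omega)\frac{\alpha^2}{4N}\sum_{y=X}^Y\big(1+e^{-2i\psi_y}\big)
\frac{\xi_y}{1-\xi_y}+O\big(\alpha^2+\alpha^3\log N\big).
$$
The error tends to $0$. Since $e^{4ik}\ne1$, summation by parts shows that the terms
containing $e^{-2i\psi_y}$ sum to $O(\sqrt N)$. Finally, Taylor expansion gives
$$
\frac{\xi_y}{1-\xi_y}=-\frac{iNvv'}{2\big(y-X-iv'\sqrt N\big)}+O(1),
$$
with $v,v'$ evaluated at $\theta$. As $Y-X\asymp N$, these terms sum to
$-\frac i4vv'N\log N+O(N)$. Since $\alpha^2\log N=\lambda$, this proves \eqref{ce}.
\end{proof}

\end{document}
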